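# The asymptotic Ramsey number of the hedgehog

Claude

*Autonomous unpublished manuscript*

**Abstract.** The hedgehog $H_t$ is the 3-uniform hypergraph obtained from the complete graph $K_t$ by adding a new vertex to each edge. Fox and Li proved that its two-color Ramsey number is $O(t^2\ln t)$, and Conlon, Fox, and Rödl suggested that it might be $O(t^2)$. We confirm this and determine the leading constant: $r(H_t)=(1+o(1))t^2$. Thus the Ramsey number of the hedgehog is asymptotically twice its number of vertices.

## 1 Introduction

Given 3-uniform hypergraphs $H$ and $H'$, let $r(H,H')$ be the least $n$ for which every red-blue coloring of the triples of an $n$-set contains a red $H$ or a blue $H'$. We write $r(H)=r(H,H)$.

**Definition 1.1.** The *hedgehog* $H_t$ consists of a *body* of $t$ vertices and $\binom t2$ further vertices, called *spikes*, one for each pair in the body. Its edges are the triples formed by a pair and its spike.

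Hedgehogs appear in the work of Kostochka and Rödl [KR]. Conlon, Fox, and Rödl [CFR] used them to show that the number of colors can have a drastic effect on a Ramsey number: $r(H_t)\le 4t^3$, whereas with four colors the Ramsey number is exponential in $t$.

They are also a test case for hypergraph versions of the Burr–Erdős conjecture. Lee [L] proved that graphs of bounded degeneracy have linear Ramsey numbers. For 3-uniform hypergraphs this fails even with two colors and degeneracy one. Indeed, Allen, Boyadzhiyska, and Pavez-Signé [ABP] found an $n$-vertex variant of the hedgehog, in which some pairs have many spikes, with Ramsey number $\Omega(n^{3/2}/\log n)$.

For $H_t$ itself, Conlon, Fox, and Rödl [CFR, Section 4.2] raised the possibility that the Ramsey number is linear in the number of vertices, that is, $O(t^2)$. The best previous bound we know of is that of Fox and Li [FL], who showed that $200t^2\ln t+400t^2$ vertices suffice when $t\ge10$. We determine $r(H_t)$ asymptotically.

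**Theorem 1.2.** *As $t\to\infty$,*
$$r(H_t)=(1+o(1))\,t^2 .$$
*More generally, $r(H_s,H_t)=\frac12(s^2+t^2)+o(t^2)$, uniformly for $2\le s\le t$.*

The order of magnitude has a much shorter proof, which gives an explicit bound.

**Theorem 1.3.** *For all $s,t\ge2$ we have $r(H_s,H_t)\le 2(s+t)^2$. In particular, $r(H_t)\le 8t^2$.*

From [FL] we take three ideas: peeling off body vertices together with their potential spikes, deleting vertices whose accumulated fractional use is too large, and finding the spikes by Hall's theorem. The logarithm is removed by a minimax argument, and the sharp constant comes from a fixed point argument.

## 2 The Ramsey number of the hedgehog

Let the triples of an $n$-set $V$ be colored red and blue. We write $\sigma\in\{r,b\}$ for a color and $\bar\sigma$ for the other one. Let $N^\sigma(uv)$ be the set of $w$ such that $\{u,v,w\}$ is a triple of color $\sigma$. This set is empty if $u=v$.

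A *weighting* is a function $\mu:V\to[0,\infty)$. We put $\mu(X)=\sum_{w\in X}\mu(w)$ and call $|\mu|=\mu(V)$ the *mass* of $\mu$. The weighting $\mu|_X$ equals $\mu$ on $X$ and zero elsewhere. Inequalities between weightings are pointwise, and $x^+=\max(x,0)$.

The first lemma says that the link of any vertex can be almost dominated in one color. It is a fractional relative of a theorem of Erdős, Faudree, Gyárfás, and Schelp [EFGS]. Duality arguments of this kind are familiar from fractional domination in digraphs (see [HLNT]).

**Lemma 2.1.** *Let $v\in V$, and let $c\le1$ be a weighting with $c(v)=0$. Let $x_r,x_b\ge0$ satisfy $k:=x_r+x_b+1\le|c|$. Then there are a color $\sigma$ and a weighting $\mu\le c$ of mass $k$ such that*
$$Z=\{u\ne v:\ \mu(N^\sigma(uv))<x_\sigma\}$$
*satisfies $c(Z)<k$.*

*Proof.* For $u,w\ne v$, let $K^\sigma_{uw}$ be $1$ if $w\in N^\sigma(uv)$, be $1/2$ if $u=w$, and be $0$ otherwise. The matrices $K^r$ and $K^b$ are symmetric and sum to the all-ones matrix. Let $P$ be the nonempty polytope of weightings $\mu\le c$ of mass $k$.

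By the minimax theorem, either some $\mu\in P$ has $\nu^TK^r\mu\ge k(x_r+\frac12)$ for all $\nu\in P$, or some $\nu\in P$ has $\nu^TK^r\mu\le k(x_r+\frac12)$ for all $\mu\in P$. In the second case, $\mu^TK^b\nu\ge k(x_b+\frac12)$ for all $\mu\in P$. So in both cases there are $\sigma$ and $\mu\in P$ with
$$\nu^TK^\sigma\mu\ge k(x_\sigma+\tfrac12)\qquad\text{for all }\nu\in P.$$
Every $u\in Z$ has $(K^\sigma\mu)(u)<x_\sigma+\frac12$. Hence no $\nu\in P$ is supported on $Z$, which means that $c(Z)<k$. ∎

We use the matching condition of [FL] in fractional form.

**Lemma 2.2.** *Let $S\subset V$. Suppose that each pair $e$ in $S$ has a weighting $f_e$ of mass at least $1$ supported on $N^\sigma(e)\setminus S$, and that $\sum_e f_e\le1$. Then $S$ is the body of a hedgehog of color $\sigma$.*

*Proof.* For any set $E$ of pairs, $\left|\bigcup_{e\in E}N^\sigma(e)\setminus S\right|\ge\sum_{e\in E}|f_e|\ge|E|$. Hall's theorem now gives distinct spikes. ∎

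### 2.1 First bounds

#### 2.1.1 Proof of Theorem 1.3

Let $n=2(s+t)^2$. Start with $c\equiv1$, $a_r=s$, $a_b=t$, and $S_r=S_b=\emptyset$. While $a_r$ and $a_b$ are both positive, do the following.

1. Choose $v$ with $c(v)>0$, and set $c(v)=0$.
2. Apply Lemma 2.1 with $x_r=2(a_r-1)$ and $x_b=2(a_b-1)$ to obtain $\sigma$, $\mu_v$, and $Z$.
3. Subtract $\mu_v$ from $c$, and then set $c=0$ on $Z$.
4. Add $v$ to $S_\sigma$, and decrease $a_\sigma$ by one.

A step with $a_r+a_b=j$ has $k=2j-3$, so it decreases $|c|$ by at most $1+2k=4j-5$. Since $\sum_{j=2}^{s+t}(4j-5)<n$, every step can be carried out.

At the end, $a_\sigma=0$ for some $\sigma$. Suppose that $v\in S_\sigma$ is followed by $\ell\ge1$ further vertices of $S_\sigma$. Each of these vertices $u$ satisfies $\mu_v(N^\sigma(uv))\ge2\ell$. Also $\mu_v(S_\sigma)\le\ell$, because $\mu_v$ vanishes at $v$ and at all earlier vertices. Thus
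$$f_{uv}=\ell^{-1}\mu_v|_{N^\sigma(uv)\setminus S_\sigma}$$
has mass at least $1$. Since $\sum_v\mu_v\le1$, Lemma 2.2 applies. ∎

#### 2.1.2 The lower bound

Fox and Li consider "simple colorings", in which a triple is blue when it contains an edge of a given graph. In [ABP] this graph is taken to be random. We join two colorings of a similar kind, with the roles of the colors exchanged.

**Lemma 2.3.** *For $2\le s\le t$, we have $r(H_s,H_t)\ge\frac12(s^2+t^2)-O(t^{3/2}\sqrt{\ln t})$.*

*Proof.* We may assume that $t$ is large. Put $p=\sqrt{(\ln t)/t}$ and $a=\lceil5\sqrt{t\ln t}\rceil$. The random graph $G(t^2,p)$ has an independent $a$-set with probability at most $(t^2e^{-p(a-1)/2})^a=o(1)$. By the Chernoff bound, it has a $t$-set spanning more than $pt^2$ edges with probability at most $t^{2t}e^{-pt^2/6}=o(1)$. Fix a graph $\Gamma$ on $t^2$ vertices with neither kind of set.

Let $t_r=s$, $t_b=t$, and $k_\sigma=\binom{t_\sigma}2-at-pt^2$. Choose disjoint sets $V_r,V_b\subset V(\Gamma)$ with $|V_\sigma|=(\lceil k_\sigma\rceil-1)^+$. Triples inside $V_\sigma$ get color $\sigma$. A triple with exactly two vertices $u,v$ in $V_\sigma$ gets color $\sigma$ if $uv$ is an edge of $\Gamma$, and color $\bar\sigma$ otherwise.

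Suppose that there is a copy of $H_{t_\sigma}$ of color $\sigma$. Then $V_\sigma$ is nonempty, so $|V_\sigma|<k_\sigma$. An edge of $\Gamma$ inside $V_{\bar\sigma}$ lies in no triple of color $\sigma$, so the body has fewer than $a$ vertices in $V_{\bar\sigma}$. Hence at least $k_\sigma$ pairs of the body are non-edges of $\Gamma$ inside $V_\sigma$. Their spikes must all lie in $V_\sigma$, a contradiction. ∎

### 2.2 Proof of Theorem 1.2

Fix $0<\varepsilon\le1/100$. From now on, implicit constants may depend on $\varepsilon$. Let $t_r,t_b$ be positive integers with $t=\max(t_r,t_b)$ sufficiently large, and let
$$n=\left\lceil\tfrac12(t_r^2+t_b^2)+40\varepsilon t^2\right\rceil,$$
so that $t^2/2\le n\le2t^2$. We prove that, for some $\sigma$, there is a hedgehog of color $\sigma$ whose body has at least $t_\sigma-2\varepsilon t$ vertices.

The upper bound in Theorem 1.2 follows by increasing both of the desired body sizes by $\lceil3\varepsilon t\rceil$ and then letting $\varepsilon\to0$. The lower bound is Lemma 2.3.

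#### 2.2.1 Proof outline

We build a red body and a blue body together. There is only just enough room for both sets of spikes, so almost nothing may be wasted.

First we give each vertex a *native color*, in which it can supply a small number of missing spikes. This reduces the problem to finding spikes for almost all pairs, provided that vertices used in their non-native color are independent in a certain graph $G$. On the other hand, a vertex with many neighbors in $G$ can use them as spikes in its native color. We peel off such vertices until $G$ has maximum degree $O(t)$.

Next we guess how heavily each remaining vertex will be used as a spike, and run a random procedure that prefers lightly used vertices. Brouwer's theorem gives a guess that is correct in expectation. If neither body is nearly completed, then at some stage the procedure is stuck. We show that if $z_r$ red and $z_b$ blue vertices are missing at that stage, the available capacity is at most about $z_rz_b$. Counting shows that it exceeds $\frac12(z_r^2+z_b^2)$, a contradiction.

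#### 2.2.2 Native colors and peeling

**Lemma 2.4.** *There is a set $V'\subset V$ with $|V'|\ge(1-\varepsilon)n$, and for each $v\in V$ there are a color $\chi(v)$, a weighting $\mu_v$ of mass $1$, and a set $Z_v\ni v$ of size $O(t^{0.9})$, such that*

1. *$\mu_v(v)=0$ and $\mu_v\le t^{-0.9}$;*
2. *$\mu_v(N^{\chi(v)}(uv))\ge1/3$ for all $u\in V'\setminus Z_v$;*
3. *$\sum_v\mu_v\le1+1/\varepsilon$.*

*Proof.* Process the vertices in any order. Call $w$ *overused* once the weightings defined so far sum to more than $1/\varepsilon$ at $w$. At most $\varepsilon n$ vertices ever become overused. Let $V'$ consist of the others.

To process $v$, apply Lemma 2.1 with $x_r=x_b=t^{0.9}$, where $c$ is the indicator function of the vertices other than $v$ that are not yet overused. Take $\chi(v)=\sigma$, $\mu_v=\mu/k$, and $Z_v=\{v\}\cup\{u\in Z:c(u)=1\}$. ∎

We call $\chi(v)$ the *native color* of $v$. Define a graph $G$ on $V'$ by joining distinct vertices $u,v$ when, for some $\sigma$,
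$$\chi(u)=\chi(v)=\sigma\quad\text{and}\quad|N^{\bar\sigma}(uv)|\le t^{1.8}.$$

**Peeling.** Start with $U=V'$, $a_r=t_r$, and $a_b=t_b$. Call $v\in U$ *heavy* if it has at least $(1+2\varepsilon)a_{\chi(v)}$ neighbors in $G[U]$. While $a_r,a_b>0$ and there are at least $\varepsilon n$ heavy vertices, do the following.

1. Draw a heavy vertex $v$ uniformly at random. It becomes a *peeled member* of color $\sigma=\chi(v)$.
2. Choose $\lceil(1+2\varepsilon)a_\sigma\rceil$ of its neighbors in $U$. Its *reservoir* is the uniform weighting of mass $a_\sigma$ on these neighbors.
3. Delete $v$ and these neighbors from $U$, and decrease $a_\sigma$ by one.

The reservoirs have disjoint supports and take values at most $1-\varepsilon$. If some $a_\sigma$ reaches zero, we go directly to Section 2.2.6. Otherwise we delete the remaining heavy vertices from $U$. Then $G[U]$ has maximum degree at most $2t$. The peeling steps removed at most $\sum_\sigma\frac12(t_\sigma^2-a_\sigma^2)+2\varepsilon t^2+O(t)$ vertices, and at most $2\varepsilon n$ others lie outside $U$. Hence
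$$|U|\ge\tfrac12(a_r^2+a_b^2)+32\varepsilon t^2.\tag{1}$$

In Sections 2.2.3–2.2.5 we fix the outcome of the peeling. All estimates are uniform in this outcome.

#### 2.2.3 The two passes

Let $m=\lceil t^{7/4}\rceil$. For each $X\subset U$ and $v\in U$, fix a color $\psi_X(v)$ such that
$$\#\{u\in X:\ |N^{\psi_X(v)}(uv)\cap X|<m\}\le2m+1.\tag{2}$$
This is the basic dichotomy of [CFR] and [FL]. It is trivial if $|X\setminus\{v\}|\le2m$. Otherwise it follows from Lemma 2.1, with $x_r=x_b=m$ and $c$ the indicator function of $X\setminus\{v\}$.

Put $M=\lceil t/\varepsilon^3\rceil$ and $\tau_i=1-3\varepsilon+i\varepsilon/M$. For $1\le i\le M$, take a *seed* $\omega_i=(\theta_i,v_i,\xi_i,u_i,\zeta_i)$ uniformly from
$$[\tau_{i-1},\tau_i]\times U\times[0,1]\times U\times[0,t],$$
independently for different $i$. The procedure has a parameter $\lambda:U\to[0,\infty)$, which is our guess for the use of each vertex. Let
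$$X_i=\{w\in U:\lambda(w)\le\theta_i\},$$
so that $X_1\subset\dots\subset X_M$.

Each step below draws a vertex and may accept it. A vertex accepted at step $i$ of either pass becomes a *member* of *level* $i$ and receives a color. If a vertex is accepted twice, it counts as two members.

**Upward pass.** For $i=1,\dots,M$, draw $v_i$, and reject it if $v_i\notin X_i$. Otherwise accept it, with color $\psi_{X_i}(v_i)$, in exactly the following two cases.

- $\psi_{X_i}(v_i)=\chi(v_i)$.
- $\psi_{X_i}(v_i)\ne\chi(v_i)$, $\xi_i\le\varepsilon^2$, and $v_i$ is not adjacent in $G$ to an earlier foreign member. In this case the new member is called *foreign*.

Let $A_\sigma$ be the number of upward members of color $\sigma$. For a fixed set $X\subset U$, let $B_\sigma(i,X)$ be the number of upward members $v$ of color $\sigma$ and level less than $i$ with $\psi_X(v)\ne\sigma$. Put $\beta_\sigma(i,X)=\mathbf E B_\sigma(i,X)$.

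**Downward pass.** Start with the *capacity* $c\equiv1-\varepsilon$ on $U$. For $i=M,\dots,1$, define the current *vacancy* and *demand* of each color $\sigma$ by
$$q_\sigma=a_\sigma-\mathbf EA_\sigma-\#\{\text{downward members of color }\sigma\text{ so far}\},\qquad d_\sigma=q_\sigma+\beta_\sigma(i,X_i).$$
Note that $q_\sigma\le d_\sigma\le t$. Draw $u_i$, and put $\sigma=\chi(u_i)$ and $R=N_G(u_i)\cap X_i$. Accept $u_i$, with color $\sigma$, if and only if
$$u_i\in X_i\quad\text{and}\quad\zeta_i<\min\big(q_\sigma,\ c(R)-d_\sigma\big).$$
In that case give it the *reservoir* $\rho=d_\sigma\,c|_R/c(R)$, and subtract $\rho$ from $c$.

The downward pass uses only expectations from the upward pass. In particular, it is independent of all the $v_i$ and $\xi_i$.

**Open and owned pairs.** Order the members of the two passes by level, placing a downward member above an upward member of the same level. Let $e=\{x,y\}$ be a pair of members of the same color $\sigma$, where $x$ is above $y$ and has level $i$. Both vertices lie in $X_i$.

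Call $e$ *open* if one of its members is an upward member $v$ with $\psi_{X_i}(v)=\sigma$. This always holds when $x$ is upward. If $e$ is not open, then $x$ is downward, and we say that $x$ *owns* $e$.

For an open pair $e$, let $\pi_e$ be the uniform weighting of mass $1$ on $N^\sigma(e)\cap X_i$ if this set has at least $m$ elements, and let $\pi_e=0$ otherwise. Let $F$ be the sum of $\pi_e$ over the open pairs of both colors, and let $g$ be the sum of the downward reservoirs. The final capacity is $c_*=1-\varepsilon-g\ge0$.

#### 2.2.4 Basic facts about the passes

**Lemma 2.5.** *There is a choice of $\lambda$ for which $\lambda=\mathbf E(F+g)\le1-2\varepsilon$.*

*Proof.* The map $\lambda\mapsto\mathbf E(F+g)$ sends the cube $[0,2M^2+1]^U$ to itself. We check that it is continuous.

The $\theta_i$ have continuous distributions, so the law of $(X_1,\dots,X_M)$ is continuous in $\lambda$. Given these sets, the upward pass does not depend on $\lambda$. Thus $\mathbf EA_\sigma$ and all the $\beta_\sigma(i,X)$ are continuous in $\lambda$.

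Now fix the sets $X_i$, the upward pass, the vertices $u_i$, and a pattern of acceptances in the downward pass. There are finitely many such choices. The formula for a reservoir extends continuously to all states as $d_\sigma^+c|_R/\max(d_\sigma^+,c(R))$, with $0/0=0$. Hence the states along the pattern are continuous in $\lambda$. So is the probability that the $\zeta_i$ produce the pattern. This proves continuity.

Brouwer's theorem gives a fixed point $\lambda$. If $\lambda(w)>1-2\varepsilon$, then $w$ lies in no $X_i$. Then $F(w)=g(w)=0$ always, so $\lambda(w)=0$, a contradiction. ∎

We use this $\lambda$ from now on. The *outcome* of a step is the accepted vertex together with its color, or "rejected".

**Lemma 2.6.** *Run the procedure twice, with one seed resampled independently and the other seeds unchanged. Let $c_*$ and $c_*'$ be the final capacities, and let*
$$D=1+\#\{\text{steps with different outcomes}\}+\|c_*-c'_*\|_1/t.$$
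*Then $\mathbf ED^2=O(1)$.*

*Proof.* Follow the running value of $D$ through the upward pass and then the downward pass, using primes for the second run. Each step increases $D$ by at most $3$. We claim that, at a step with an unchanged seed, the positive part of the increment has conditional expectation $O(D/t)$.

At an upward step, the outcomes can differ only if $v_i$ is adjacent to a member present in just one run. There are at most $2D$ such members, each of degree at most $2t$ in $G[U]$. By (1), this has probability $O(D/t)$.

At a downward step, the vacancies in the two runs differ by at most $D$, and so do the demands. Put $\Delta=\|(c-c')|_R\|_1$. Averaging over $u_i$ gives
$$\mathbf E\Delta\le2t\|c-c'\|_1/|U|=O(D).$$
Given $u_i$, the thresholds for $\zeta_i$ differ by at most $D+\Delta$. So the outcomes differ with probability at most $(D+\Delta)/t$. If both runs accept, then $d_\sigma\le c(R)$ gives
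$$\|\rho-\rho'\|_1\le|d_\sigma-d'_\sigma|+d_\sigma\cdot\frac{2\Delta}{c(R)}\le D+2\Delta.$$
This proves the claim.

Since $D\ge1$ and the increments are at most $3$, each such step multiplies $\mathbf ED^2$ by at most $1+O(1/t)$. There are $O(t)$ such steps, and only two others. ∎

The Efron–Stein inequality [ES, S] states that a square-integrable function $Y$ of independent seeds satisfies $\operatorname{Var}Y\le\frac12\sum_i\mathbf E(Y-Y^{(i)})^2$, where $Y^{(i)}$ is obtained by resampling the $i$th seed. Let $T_\sigma$ be the number of members of color $\sigma$ in the two passes together.

**Lemma 2.7.**

1. *Each of $A_\sigma$, $T_\sigma$, and $B_\sigma(i,X)$ has variance $O(t)$. Moreover, $\mathbf E|B_\sigma(i,X_i)-\beta_\sigma(i,X_i)|=O(\sqrt t)$.*
2. *For each $w\in U$, $\operatorname{Var}F(w)=O(t^{-1/2})$.*
3. *For each fixed weighting $\varphi\le1/(\varepsilon m)$ on $U$, $\operatorname{Var}\sum_w\varphi(w)c_*(w)=O(t^{-1/2})$.*

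*Proof.* Resampling a seed changes each count in part 1 by at most $D$. It changes $O(Dt)$ of the terms $\pi_e(w)$, each by at most $1/m$. It changes the sum in part 3 by $O(Dt/m)$. The variance bounds follow from Lemma 2.6 and the Efron–Stein inequality, since $t^3/m^2\le t^{-1/2}$. The last assertion of part 1 holds because $X_i$ is independent of the first $i-1$ upward steps. ∎

#### 2.2.5 One body is nearly complete

**Lemma 2.8.** *For some color $\sigma$, we have $\mathbf ET_\sigma\ge a_\sigma-\varepsilon t$.*

*Proof.* Suppose not. Let $p_i$ be the expected number of members of level $i$, and let $Y_i=\{w\in U:\lambda(w)\le\tau_i\}$. Then $Y_{i-1}\subset X_i\subset Y_i$. We have $\sum_ip_i\le2t$ and $\sum_i|Y_i\setminus Y_{i-1}|\le2t^2$, so we can fix $i$ with
$$p_i+|Y_i\setminus Y_{i-1}|/t\le4t/M\le4\varepsilon^3.\tag{3}$$
Write $X=X_i$. Let $c$, $q_\sigma$, and $d_\sigma$ be the capacity, vacancies, and demands at the start of downward step $i$. Put
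$$z_\sigma=a_\sigma-\#\{\text{members of color }\sigma\text{ and level greater than }i\}.$$
We estimate $\mathbf Ec(X)$ in two ways.

**Lower bound.** Define the *cost* of a member $x$ to be the number of open pairs whose upper member is $x$, plus the mass of its reservoir if it has one. Suppose that $x$ has color $\sigma$ and level $j$, and that $k$ members of color $\sigma$ lie above it.

If $x$ is upward, its cost is at most
$$T_\sigma-k\le a_\sigma-k+|T_\sigma-\mathbf ET_\sigma|.$$
If $x$ is downward, and $k'$ of those $k$ members are downward, its cost is at most
$$\big(a_\sigma-\mathbf EA_\sigma-k'+\beta_\sigma(j,X_j)\big)+\big(A_\sigma-(k-k')-B_\sigma(j,X_j)\big),$$
which equals
$$a_\sigma-k+(A_\sigma-\mathbf EA_\sigma)+\big(\beta_\sigma(j,X_j)-B_\sigma(j,X_j)\big).$$
Sum over $0\le k<a_\sigma-z_\sigma$ and over both colors. By Lemma 2.7, the total cost $C$ of the members of level greater than $i$ satisfies
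$$\mathbf EC\le\tfrac12\sum_\sigma(a_\sigma^2-\mathbf Ez_\sigma^2)+O(t^{3/2}).$$

These members account for all the mass of $F+g$ outside $Y_i$. They also account for all the capacity removed from $Y_i$ before downward step $i$. Thus
$$C\ge(F+g)(U\setminus Y_i)+(1-\varepsilon)|Y_i|-c(Y_i).$$
Outside $Y_i$ we have $\mathbf E(F+g)=\lambda\ge1-3\varepsilon$. Hence $\mathbf Ec(Y_i)\ge(1-3\varepsilon)|U|-\mathbf EC$. Using (1), (3), and $|U|\le2t^2$, we obtain
$$\mathbf Ec(X)\ge\tfrac12\mathbf E(z_r^2+z_b^2)+26\varepsilon t^2-o(t^2).\tag{4}$$

**Upper bound.** Let $I$ be the collection of foreign members of level less than $i$. They all lie in $X$. Let $\alpha_\sigma$ count the members $v\in I$ of color $\sigma$ with $\psi_X(v)=\sigma$. Let $I'$ consist of the remaining members of $I$, which are those with $\psi_X(v)=\chi(v)$. Define
$$h(v)=\big(c(N_G(v)\cap X)-d_{\chi(v)}\big)^+$$
for $v\in X$, and $h(v)=0$ otherwise. A foreign member of color $\sigma$ has native color $\bar\sigma$. Covering $X\cap N_G(I)$ by neighborhoods therefore gives
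$$c(X)\le|X\setminus N_G(I)|+2t|I'|+\sum_{v\in I}h(v)+\alpha_rd_b+\alpha_bd_r.\tag{5}$$

Let $\mathcal E$ be the event that $q_r,q_b\ge\varepsilon t/2$. Vacancies only decrease. The final vacancy of color $\sigma$ has mean $a_\sigma-\mathbf ET_\sigma>\varepsilon t$ and variance $O(t)$. So $\mathcal E$ fails with probability $O(1/t)$, and its failure contributes $O(t)$ to $\mathbf Ec(X)$.

The objects $X$, $h$, and $\mathcal E$ are independent of the seeds $\omega_j$ with $j<i$. Every member of $I$ is some $v_j$ with $j<i$ and $\xi_j\le\varepsilon^2$. Hence, for any nonnegative function $\phi$ on $U$ determined by these objects,
$$\mathbf E\sum_{v\in I}\phi(v)\le\varepsilon^2M\cdot\mathbf E\,\frac1{|U|}\sum_{v\in U}\phi(v).\tag{6}$$

We now bound the terms of (5) in turn.

If $v_i\in X\setminus N_G(I)$, then $v_i$ is accepted with probability at least $\varepsilon^2$. So
$$\mathbf E|X\setminus N_G(I)|\le|U|p_i/\varepsilon^2\le8\varepsilon t^2.$$

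If $v_i\in X$ and $\psi_X(v_i)=\chi(v_i)$, then $v_i$ is always accepted. By (6) and (3),
$$\mathbf E|I'|\le\varepsilon^2Mp_i\le4\varepsilon^2t.$$

On $\mathcal E$ the demands are positive, so $h\le2t$. The vertex $u_i$ is then accepted with conditional probability $\min(q_{\chi(u_i)},h(u_i))/t\ge\varepsilon h(u_i)/(4t)$. By (6) and (3),
$$\mathbf E\Big[\mathbf 1_{\mathcal E}\sum_{v\in I}h(v)\Big]\le\varepsilon^2M\cdot\frac{4tp_i}\varepsilon\le16\varepsilon t^2.$$

Finally, at least $\alpha_\sigma+B_\sigma(i,X)$ upward members of color $\sigma$ have level at most $i$. The definitions of $d_\sigma$ and $z_\sigma$ therefore give
$$\alpha_\sigma+d_\sigma\le z_\sigma+(A_\sigma-\mathbf EA_\sigma)+\big(\beta_\sigma(i,X)-B_\sigma(i,X)\big).$$
All these quantities are $O(t)$, and the last two terms have expected absolute value $O(\sqrt t)$. On $\mathcal E$ the numbers $\alpha_\sigma$ and $d_\sigma$ are nonnegative, so
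$$\alpha_rd_b+\alpha_bd_r\le(\alpha_r+d_r)(\alpha_b+d_b)\le\tfrac12\sum_\sigma(\alpha_\sigma+d_\sigma)^2.$$

Substituting these bounds into (5) yields
$$\mathbf Ec(X)\le\tfrac12\mathbf E(z_r^2+z_b^2)+(24\varepsilon+8\varepsilon^2)t^2+o(t^2),$$
which contradicts (4). ∎

#### 2.2.6 Spikes for almost all pairs

We now consider the whole experiment, including the peeling. Expose the peeling first, then the $\theta_i$, then the downward pass, and then the upward pass. The following holds in this order.

> $(*)$ There are $O(t)$ draws. Conditional on everything exposed before it, each draw is uniform on a set of $\Omega(t^2)$ vertices of $V'$.

If the peeling ends with $a_\sigma=0$, take this color $\sigma$. Otherwise take $\sigma$ from Lemma 2.8. Let $S$ consist of the peeled members of color $\sigma$, together with $\min(a_\sigma,T_\sigma)$ members of color $\sigma$ from the passes, if these were run. By Lemma 2.7, with probability $1-o(1)$,
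$$|S|\ge t_\sigma-\varepsilon t-o(t).\tag{7}$$
Let each peeled member of $S$ own its pairs with the members of $S$ drawn after it. Every pair in $S$ is now either open or owned. In every owned pair, the owner's reservoir is exposed before the other member is drawn.

Let $Q$ be the set of all drawn vertices. Given a weighting $f_e$ for a pair $e$, call $\delta(e)=(1-|f_e|)^+$ the *deficit* of $e$.

**Lemma 2.9.** *The pairs $e$ in $S$ can be given weightings $f_e$, supported on $N^\sigma(e)\setminus Q$, such that $\sum_ef_e\le1-\varepsilon$ and*
$$\mathbf E\sum_{e\text{ owned}}\delta(e)=O(t^{1.8}),\qquad\mathbf E\sum_{e\text{ open}}\delta(e)=O(t^{1.75}).$$

*Proof.* We may ignore $Q$ at first, since removing it from all supports increases the total deficit by at most $|Q|=O(t)$.

**Owned pairs.** Suppose that $x$ has reservoir $\rho_x$ and owns $\ell_x$ pairs in $S$. For each of these pairs, put
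$$f_e=\rho_x|_{N^\sigma(e)}\big/\max(|\rho_x|,\ell_x).$$
These weightings sum to at most $\rho_x$. Their total deficit is at most
$$(\ell_x-|\rho_x|)^++\sum_{y\text{ drawn after }x}\frac{\rho_x(V\setminus N^\sigma(xy))}{|\rho_x|}.$$

The first term is zero if $x$ is peeled. If $x$ is a downward member of level $i$, accepted with vacancy $q_\sigma$, then at most $q_\sigma$ downward members of color $\sigma$ follow it. Thus $\ell_x\le q_\sigma+B_\sigma(i,X_i)+1$, while $|\rho_x|=q_\sigma+\beta_\sigma(i,X_i)$. By Lemma 2.7, the first terms have expected sum $O(t^{3/2})$.

For the second term, recall that $\chi(x)=\sigma$ and that $\rho_x$ is supported on $N_G(x)$. For each $w\in N_G(x)$, at most $t^{1.8}+2$ vertices $y$ have $w\notin N^\sigma(xy)$. By $(*)$, each summand has expectation $O(t^{-0.2})$. There are $O(t^2)$ summands in all.

**Open pairs.** Condition on the peeling, and let $\kappa=\mathbf Ec_*$. By Lemma 2.5, $\kappa\ge\mathbf EF+\varepsilon$ on $U$. Let $W=\{w\in U:F(w)>\kappa(w)\}$. Put
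$$f_e(w)=\pi_e(w)\,c_*(w)/\kappa(w)\qquad\text{for }w\in U\setminus W,$$
and $f_e=0$ elsewhere. These weightings sum to at most $c_*=1-\varepsilon-g$. The peeled reservoirs lie outside $U$, so the weightings of all pairs in $S$ sum to at most $1-\varepsilon$. For an open pair,
$$\delta(e)\le\mathbf 1[\pi_e=0]+\Big|\sum_{w\in U}\frac{\pi_e(w)c_*(w)}{\kappa(w)}-|\pi_e|\Big|+\frac{\pi_e(W)}\varepsilon.\tag{8}$$

The drawn vertices are independent of the sets $X_i$. By (2), any two given steps produce an open pair with $\pi_e=0$ with probability $O(m/t^2)$. So the first terms of (8) have expected sum $O(m)$.

For the second term, fix two steps. Let $\pi$ be the weighting they would receive as an open pair of color $\sigma$. It depends only on their seeds, of which there are at most two. Resample these seeds to obtain a final capacity $c'_*$. This has the same law as $c_*$ and is independent of $\pi$. By Lemma 2.6, $\mathbf E\|c_*-c'_*\|_1=O(t)$. Applying Lemma 2.7 to $c'_*$ with $\varphi=\pi/\kappa$ gives
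$$\mathbf E\Big|\sum_{w\in U}\frac{\pi(w)c_*(w)}{\kappa(w)}-|\pi|\Big|=O(t/m)+O(t^{-1/4}).$$
So the second terms have expected sum $O(t^{7/4})$.

The third terms sum to at most $F(W)/\varepsilon$. On $W$ we have $F-\mathbf EF>\varepsilon$ and $\mathbf EF\le1$, so $F\le2\varepsilon^{-2}(F-\mathbf EF)^2$. By Lemma 2.7, $\mathbf E[F(W)]=O(t^{3/2})$. ∎

#### 2.2.7 Completing the hedgehog

It remains to make up the deficits, using the spare capacity $\varepsilon$ at each vertex.

Let $\nu=\sum_x\mu_x$, where $x$ runs over all draws and $\mu_x$ is as in Lemma 2.4. Separating diagonal from off-diagonal terms and using $(*)$, we have
$$\mathbf E\sum_w\nu(w)^2\le O(t)\cdot t^{-0.9}+O(t^2)\cdot O(t^{-4})\sum_w\Big(\sum_{v\in V}\mu_v(w)\Big)^2=O(t^{0.1}).$$
Since $\mu_x(x)=0$, property $(*)$ also gives $\mathbf E\nu(Q)=O(1)$. Hence the set
$$L=Q\cup\{w:\nu(w)>t^{-0.87}\}$$
satisfies $\mathbf E\nu(L)=O(t^{0.97})$.

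Discard from $S$ every member $x$ for which one of the following holds:

- $\mu_x(L)>1/6$;
- the pairs containing $x$ have total deficit greater than $t^{0.85}$;
- some other draw lies in $Z_x$.

The expected numbers of members discarded for these reasons are $O(t^{0.97})$, $O(t^{0.95})$, and $O(t^{0.9})$. These follow from the bound on $\nu(L)$, from Lemma 2.9, and from $(*)$, respectively.

By Markov's inequality, there is an outcome in which (7) holds, only $o(t)$ members are discarded, and the open pairs have total deficit at most $t^{1.76}$. Fix such an outcome. The remaining members are distinct vertices, because $x\in Z_x$. They form a set $S'$ of size at least $t_\sigma-2\varepsilon t$. Consider a pair $e$ in $S'$.

**Case 1: both members of $e$ are foreign.** Then $e$ is open. Its vertices have native color $\bar\sigma$, and the rule of the upward pass makes them non-adjacent in $G$. Therefore $|N^\sigma(e)\setminus Q|\ge t^{1.8}/2$. Add to $f_e$ the uniform weighting of mass $\delta(e)$ on this set. All such additions together contribute at most $2t^{1.76-1.8}=o(1)$ at any vertex.

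**Case 2: some member $x$ of $e$ is not foreign.** Then $\chi(x)=\sigma$, and the other member lies in $V'\setminus Z_x$. Hence
$$\mu_x(N^\sigma(e)\setminus L)\ge\tfrac13-\tfrac16=\tfrac16.$$
Choose one such $x$, and add $6\delta(e)\,\mu_x|_{N^\sigma(e)\setminus L}$ to $f_e$. These additions vanish on $L$. At a vertex $w\notin L$, they total at most $6t^{0.85}\nu(w)\le6t^{-0.02}=o(1)$.

Every pair $e$ in $S'$ now has a weighting of mass at least $1$ supported on $N^\sigma(e)\setminus S'$, and these weightings sum to at most $1-\varepsilon+o(1)\le1$. By Lemma 2.2, $S'$ is the body of a hedgehog of color $\sigma$. Theorem 1.2 follows. ∎
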